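# Crossings of high intensity shot noise processes by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biermé and Desolneux proved that the conditional mean number of crossings of a smooth shot noise process converges to Rice's formula, uniformly in the level, as the intensity grows. We give a short proof under weaker assumptions on the kernel. One integration by parts shows that the mean number of crossings is equicontinuous in the level, and the ordinary central limit theorem then suffices. For the Gaussian kernel, we also remove an assumption from their result on local extrema.

## 1. Introduction

Let $\{\tau_i\}$ be a Poisson point process on $\mathbb R$ with constant intensity $\lambda>0$. The *shot noise process* with kernel $g$ and its normalized version are
$$X(t)=\sum_i g(t-\tau_i),\qquad Z_\lambda(t)=\frac{X(t)-\lambda\int g}{\sqrt\lambda}.$$
We assume throughout that
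$$g\in\mathcal C^2(\mathbb R),\qquad g,g',g''\in L^1(\mathbb R).\tag{A}$$
We write $m_0=\int g^2$, $m_2=\int (g')^2$ and $\gamma_T=\#\{i:|\tau_i|\le T\}$.

For large $\lambda$, the process $Z_\lambda$ is close in law to a stationary Gaussian process. By Rice's formula [10], the mean number of crossings of the level $\alpha$ by that process on $[0,1]$ is
$$R(\alpha)=\frac1\pi\Big(\frac{m_2}{m_0}\Big)^{1/2}e^{-\alpha^2/2m_0}.$$
Convergence in law alone does not control the mean number of crossings of a given level. The main theorem of Biermé and Desolneux [4, Theorem 3] states that, conditionally on $\{\gamma_1\ge\lambda\}$, this mean tends to $R(\alpha)$ uniformly in $\alpha$. Besides (A), they require that $g\in\mathcal C^4$ and that
$$\Phi=\begin{pmatrix}g'&g''\\ g''&g^{(3)}\end{pmatrix}$$
and $\Phi'$ be invertible on $[-1,2]$. Their proof combines a Fourier formula for crossings, a two-parameter stationary phase estimate, Leadbetter's theorem based on joint densities, a Berry–Esseen type bound and a decomposition of the frequency domain. More flexible Rice formulas, with applications to shot noise, have since been obtained [1], but we know of no other proof of this limit theorem.

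Our aim is to prove it without any of these five ingredients. In place of the conditions on $\Phi$ and $\Phi'$, we only ask that the first column $(g',g'')$ of $\Phi$ not vanish.

The tools we use have a history of their own. Integration by parts in the positions of Poisson points appears in Carlen and Pardoux [7] and in Bally, Bavouzet and Messaoud [3]. Our weight and regularization are those used by Nourdin and Poly [9] for limit theorems in total variation. Discarding crossings of small slope is a device found in [2, Chapter 6] and [1]. The passage from weak to uniform convergence by equicontinuity is that of Boos [5] and Sweeting [12]. We prove below the versions that we need.

Section 2 shows that Kac's counting formula holds in mean at every level. Section 3 contains the integration by parts, and Section 4 deduces the limit theorem, together with the continuity result [4, Theorem 2]. Section 5, which is not needed for these results, treats the Gaussian kernel.

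## 2. Crossings of a given level

For a process $Y$ with $\mathcal C^1$ paths, set
$$N_Y(\alpha,[a,b])=\#\{t\in[a,b]:Y(t)=\alpha\},\qquad C_Y(\alpha,[a,b])=\mathbb E\,N_Y(\alpha,[a,b]).$$
The conditional mean given an event $A$ is denoted by $C_Y(\alpha,[a,b]\mid A)$.

**Proposition 1.** *Assume that the total variation $V$ of $Y'$ on $[a,b]$ is integrable, and that the variables $Y(t)$, $t\in[a,b]$, have densities bounded by a constant $L$. Then, for every $\alpha\in\mathbb R$,*
$$C_Y(\alpha,[a,b])=\lim_{\delta\to0}\frac1{2\delta}\int_a^b\mathbb E\big(\mathbf 1_{|Y(t)-\alpha|<\delta}\,|Y'(t)|\big)\,dt .$$

*Proof.* Write $N=N_Y(\alpha,[a,b])$ and, for $\eta\ge0$,
$$I_\delta^\eta=\frac1{2\delta}\int_a^b\mathbf 1_{|Y(t)-\alpha|<\delta}\,(|Y'(t)|-\eta)_+\,dt .$$
Almost surely, $Y\ne\alpha$ at $a$, at $b$ and at all rational points. Any $j$ crossings then lie in $j$ nonoverlapping intervals at whose endpoints $Y\neq\alpha$. For small $\delta$, each interval contributes at least $1$ to $I_\delta^0$, because the path leaves $(\alpha-\delta,\alpha+\delta)$ on both sides of the crossing. Hence $N\le\liminf_\delta I^0_\delta$, and Fatou's lemma gives $\mathbb EN\le\liminf_\delta\mathbb EI_\delta^0$.

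Now fix $\eta>0$ and consider the components of $\{t\in[a,b]:Y'(t)\ne0\}$ that meet $\{|Y'|\ge\eta\}$. Unless it is all of $[a,b]$, such a component has a zero of $Y'$ as an endpoint, so $Y'$ has variation at least $\eta$ on it. There are therefore at most $1+V/\eta$ of them.

Each contributes at most $1$ to $I_\delta^\eta$, since $Y$ is monotone on it. A component without a crossing contributes $0$ for small $\delta$, since its intersection with $\{|Y'|\ge\eta\}$ is compact. Thus
$$I_\delta^\eta\le1+V/\eta\qquad\text{and}\qquad\limsup_\delta I_\delta^\eta\le N .$$
The reverse Fatou lemma gives $\limsup_\delta\mathbb EI^\eta_\delta\le\mathbb EN$. Finally, $\mathbb EI_\delta^0\le\mathbb EI_\delta^\eta+\eta L(b-a)$, and we let $\eta\to0$. ∎

## 3. Conditional crossings of shot noise processes

### 3.1. Regularity and notation

Fix $T>0$ and $a\le b$. For $M\in[T,\infty]$, let $X_M(t)=\sum_{|\tau_i|\le M}g(t-\tau_i)$, so that $X_\infty=X$. By (A) and Campbell's formula,
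$$\mathbb E\sum_i\Big(|g(a-\tau_i)|+|g'(a-\tau_i)|+\int_a^b|g''(t-\tau_i)|\,dt\Big)<\infty .$$
Hence the series and its derivative almost surely converge uniformly on $[a,b]$. So $X_M$ is $\mathcal C^1$, and the total variation of $X_M'$ is integrable. Moreover, (A) implies that $g$ and $g'$ are bounded, so $X_M'(t)$ has moments of all orders, with cumulants
$$\lambda\int_{-M}^Mg'(t-s)^j\,ds,\qquad j\ge1.\tag{1}$$

In the rest of this section we assume that
$$g'\text{ and }g''\text{ have no common zero in }J=[a-T,b+T].\tag{B}$$
The zeros of $g'$ in $J$ are then simple and finite in number, so $\int_J|g'|^{-15/16}<\infty$. The letter $K$ denotes constants that depend only on $T$, on $b-a$, and on upper bounds for this integral and for $\sup_J(|g'|+|g''|)$.

**Notation.** Let $k\ge8$ and $c$ be real numbers. The symbols $\mathbb P_k$, $\mathbb E_k$ and $\|\cdot\|_p$ refer to the conditional probability given $\{\gamma_T\ge k\}$. We set
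$$Y=\frac{X_M-c}{\sqrt k},\qquad Q=1+\sup_{t\in[a,b]}\|Y'(t)\|_{60}<\infty .$$

### 3.2. Integration by parts and continuity in the level

**Proposition 2.** *Let $t\in[a,b]$, and let $W=1$ or $W=|Y'(t)|$. There is a random variable $H$ with $\|H\|_{6/5}\le KQ$ such that the measure $B\mapsto\mathbb E_k(\mathbf 1_{Y(t)\in B}\,W)$ has the density*
$$\alpha\mapsto\mathbb E_k(\mathbf 1_{Y(t)>\alpha}\,H).$$

*Proof.* Condition on $\gamma_T=n\ge k$ and on the points outside $[-T,T]$, and write $\mathbb E^*$ for the resulting expectation. The remaining points $U_1,\dots,U_n$ are independent and uniform on $[-T,T]$. Put
$$f(s)=g(t-s),\qquad v(s)=(T^2-s^2)f'(s),\qquad q=vf'\ge0,$$
$$D=\frac{\sqrt k}n\sum_{i=1}^n v(U_i)\frac{\partial}{\partial U_i},\qquad S=\frac{\sqrt k}n\sum_{i=1}^n v'(U_i),\qquad\Gamma=\frac1n\sum_{i=1}^n q(U_i).$$
Since $v(\pm T)=0$, integrating by parts in each variable gives
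$$\mathbb E^*(D\Psi)=-\mathbb E^*(S\Psi)\tag{2}$$
for every Lipschitz function $\Psi$ of $(U_1,\dots,U_n)$.

Up to additive constants, $Y(t)=k^{-1/2}\sum f(U_i)$ and $Y'(t)=-k^{-1/2}\sum f'(U_i)$. As $k\le n$, it follows that, almost everywhere,
$$DY(t)=\Gamma,\qquad \Gamma+|D\Gamma|+|DW|\le K.\tag{3}$$
The variables $v'(U_i)$ are independent, bounded and centered, and $\sqrt k/n\le n^{-1/2}$. So $\mathbb E^*S^{60}\le K$, for instance by Hoeffding's inequality.

Next, the arithmetic–geometric mean inequality, independence and Jensen's inequality (with $8/n\le1$) give
$$\mathbb E^*\Gamma^{-5/2}\le\big(\mathbb E^*q(U_1)^{-5/(2n)}\big)^n\le\big(\mathbb E^*q(U_1)^{-5/16}\big)^8\le K.\tag{4}$$
The last step holds because, by Hölder's inequality,
$$\int_{-T}^Tq^{-5/16}\le\Big(\int_{-T}^T(T^2-s^2)^{-15/16}ds\Big)^{1/3}\Big(\int_J|g'|^{-15/16}\Big)^{2/3}.$$

In particular $\Gamma>0$ almost surely, and we may define
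$$H=\frac{W\,D\Gamma}{\Gamma^2}-\frac{DW+SW}{\Gamma}.$$
By (3), $|H|\le K(1+|S|)(1+W)\Gamma^{-2}$, and this bound remains true if $\Gamma+\varepsilon$ replaces $\Gamma$ in the denominators of $H$. Our bounds on the moments of $S$ and $\Gamma^{-1}$ do not depend on the conditioning, so they also hold under $\mathbb P_k$. Hölder's inequality with $\frac1{60}+\frac1{60}+\frac45=\frac56$ yields $\|H\|_{6/5}\le KQ$.

Finally, let $h$ be continuous with compact support, and let $\varphi(x)=\int_{-\infty}^xh$. Apply (2) to $\Psi=\varphi(Y(t))W/(\Gamma+\varepsilon)$ and let $\varepsilon\downarrow0$. By (3), (4) and dominated convergence,
$$\mathbb E^*\big(h(Y(t))W\big)=\mathbb E^*\big(\varphi(Y(t))H\big).$$
Averaging over the conditioning and using Fubini's theorem, we get
$$\mathbb E_k\big(h(Y(t))W\big)=\int h(\alpha)\,\mathbb E_k(\mathbf 1_{Y(t)>\alpha}H)\,d\alpha.\qquad∎$$

**Corollary 1.** *For all $\alpha,\alpha'\in\mathbb R$, the function $C=C_Y(\cdot,[a,b]\mid\gamma_T\ge k)$ satisfies*
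$$|C(\alpha)-C(\alpha')|\le KQ^{7/6}|\alpha-\alpha'|^{1/6}.\tag{5}$$
*Moreover, for all $\alpha\in(-\infty,+\infty]$,*
$$\int_{-\infty}^\alpha C=\int_a^b\mathbb E_k\big(\mathbf 1_{Y(t)\le\alpha}|Y'(t)|\big)\,dt.\tag{6}$$

*Proof.* Taking $W=1$ shows that $Y(t)$ has a density bounded by $KQ$ under $\mathbb P_k$. Let $p_t$ be the density obtained for $W=|Y'(t)|$. It is bounded by $KQ$ and, for $\alpha<\alpha'$,
$$|p_t(\alpha)-p_t(\alpha')|\le\|H\|_{6/5}\,\mathbb P_k(\alpha<Y(t)\le\alpha')^{1/6}\le KQ^{7/6}(\alpha'-\alpha)^{1/6}.$$
Proposition 1, applied under $\mathbb P_k$, therefore gives $C(\alpha)=\int_a^bp_t(\alpha)\,dt$ for every $\alpha$. Both claims follow. ∎

## 4. High intensity and Rice's formula

It remains to combine (5) with weak convergence.

**Lemma 1.** *Let $C_j$ and $C$ be nonnegative integrable functions on $\mathbb R$, all $\frac16$-Hölder with the same constant $L$. Let $F_j(\alpha)=\int_{-\infty}^\alpha C_j$ and $F(\alpha)=\int_{-\infty}^\alpha C$. If $F_j\to F$ pointwise on $(-\infty,+\infty]$, then $C_j\to C$ uniformly on $\mathbb R$.*

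*Proof.* The $F_j$ are nondecreasing and $F$ is continuous on $[-\infty,+\infty]$, so $F_j\to F$ uniformly. Comparing $C_j(\alpha)$ and $C(\alpha)$ with their averages over $[\alpha,\alpha+\delta]$ gives
$$\sup|C_j-C|\le2\delta^{-1}\sup|F_j-F|+2L\delta^{1/6}.$$
Let $j\to\infty$, then $\delta\to0$. ∎

**Theorem 1.** *Let $g$ satisfy (A), and assume that $g'$ and $g''$ have no common zero in $[-1,2]$. Then*
$$C_{Z_\lambda}(\alpha,[0,1]\mid\gamma_1\ge\lambda)\xrightarrow[\lambda\to\infty]{}\frac1\pi\Big(\frac{m_2}{m_0}\Big)^{1/2}e^{-\alpha^2/2m_0}\qquad\text{uniformly in }\alpha\in\mathbb R.$$

*Proof.* In Section 3, take $T=1$, $[a,b]=[0,1]$, $M=\infty$, $k=\lambda\ge8$ and $c=\lambda\int g$, so that $Y=Z_\lambda$. Since $\gamma_1$ is Poisson with mean $2\lambda$, Chebyshev's inequality gives $\mathbb P(\gamma_1<\lambda)\le2/\lambda\le1/4$.

By (1) and $\int g'=0$, the variable $Z'_\lambda(t)$ is centered, with cumulants $\lambda^{1-j/2}\int(g')^j$ for $j\ge2$. Hence $Q$ is bounded in $\lambda$, and (5) holds with a constant independent of $\lambda$.

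For $w=u_1g+u_2g'$, dominated convergence and $\int gg'=0$ give
$$\mathbb E\,e^{iu_1Z_\lambda(t)+iu_2Z_\lambda'(t)}=\exp\Big(\lambda\int\big(e^{iw/\sqrt\lambda}-1-iw/\sqrt\lambda\big)\Big)\longrightarrow e^{-(m_0u_1^2+m_2u_2^2)/2}.$$
So $(Z_\lambda(t),Z'_\lambda(t))$, whose law does not depend on $t$, converges in law to a pair of independent centered Gaussian variables with variances $m_0,m_2>0$.

Fix $\alpha\in(-\infty,+\infty]$ and put $\xi=\mathbf 1_{Z_\lambda(t)\le\alpha}|Z_\lambda'(t)|$. The bound $\mathbb E\xi^2\le m_2$ gives uniform integrability, so
$$\mathbb E\xi\longrightarrow\sqrt{\frac{2m_2}\pi}\int_{-\infty}^\alpha\frac{e^{-x^2/2m_0}}{\sqrt{2\pi m_0}}\,dx=\int_{-\infty}^\alpha R .$$
By the Cauchy–Schwarz inequality, $\mathbb E(\xi\mathbf 1_{\gamma_1<\lambda})\le\sqrt{2m_2/\lambda}$. Therefore $\mathbb E(\xi\mid\gamma_1\ge\lambda)$ has the same limit, uniformly in $t$. The theorem now follows from (6) and Lemma 1. ∎

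An invertible matrix has no zero column, so Theorem 1 contains [4, Theorem 3]. At fixed intensity, the same estimate gives the following extension of [4, Theorem 2].

**Corollary 2.** *Assume (A) and (B), and fix $\lambda>0$ and $k\ge8$. The functions $C_{X_M}(\cdot,[a,b]\mid\gamma_T\ge k)$, $M\ge T$, are continuous, and they converge uniformly to $C_X(\cdot,[a,b]\mid\gamma_T\ge k)$ as $M\to\infty$.*

*Proof.* Take $c=0$. By (1), $Q$ is bounded in $M$, so (5) holds uniformly in $M$. Almost surely $(X_M(t),X_M'(t))\to(X(t),X'(t))$, and $X(t)$ has no atoms under $\mathbb P_k$. Since $|X_M'(t)|\le\sum_i|g'(t-\tau_i)|$, dominated convergence applies to the right-hand side of (6). Lemma 1 concludes the proof. ∎

## 5. Local extrema for the Gaussian kernel

Fix $\lambda>0$ and let $g_\sigma(t)=(\sigma\sqrt{2\pi})^{-1}e^{-t^2/2\sigma^2}$. Denote by $\rho(\sigma)$ the mean number of local extrema per unit length of the shot noise process with kernel $g_\sigma$. Its derivative
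$$G(\sigma,t)=\sum_ig_\sigma'(t-\tau_i)$$
is almost surely smooth on $(0,\infty)\times\mathbb R$ and satisfies $\partial_\sigma G=\sigma\partial_t^2G$.

The next result is [4, Theorem 4], without the assumption made there that $G(\cdot,0)$ has a finite mean number of zeros on compact intervals.

Let $\nu(f,I)$ be the number of sign changes of $f$ on an open interval $I$. It is lower semicontinuous under pointwise convergence. We use the classical variation diminishing property of the Gaussian kernel [11, 8]: if $f$ is bounded and piecewise continuous with compact support, then
$$\nu(f*g_r,\mathbb R)\le\nu(f,\mathbb R)\qquad\text{for all }r>0.\tag{7}$$

**Theorem 2.** *Almost surely, $G$ and $\nabla G$ have no common zero. The function $\rho$ is nonincreasing, and $\rho(\sigma)\to2\lambda$ as $\sigma\to0$.*

*Proof.* For the first claim we adapt the occupation measure argument of [1]. Let $\Delta\subset(0,\infty)\times\mathbb R$ be a compact rectangle. The kernel $g'_\sigma$ satisfies (A), and it satisfies (B) on every interval. By scaling, the corresponding $K$ and $Q$ are locally bounded in $\sigma$. So, by Proposition 2, the densities of $G(\sigma,t)$ given $\{\gamma_T\ge8\}$ are uniformly bounded on $\Delta$. Applying Fatou's lemma and then letting $T\to\infty$, we get
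$$\liminf_{\delta\to0}\delta^{-1}\operatorname{Leb}\{(\sigma,t)\in\Delta:|G(\sigma,t)|<\delta\}<\infty\qquad\text{a.s.}\tag{8}$$
If $G$ and $\nabla G$ vanish at an interior point $(\sigma,t)$, then so does $\partial_t^2G$. Taylor's formula gives
$$\delta^{-1}G(\sigma+\sqrt\delta x,\,t+\sqrt\delta y)\to c_1x^2+c_2xy$$
for some $c_1,c_2$. The set $\{|c_1x^2+c_2xy|<1\}$ has infinite area, which contradicts (8) by Fatou's lemma. Countably many rectangles give the first claim.

For fixed $\sigma$, the same argument in $t$ alone, which is Bulinskaya's lemma [6], shows that the zeros of $G(\sigma,\cdot)$ are almost surely simple. Hence $\mathbb E\,\nu(G(\sigma,\cdot),(0,n))=n\rho(\sigma)$.

Now let $0<\sigma_1<\sigma$ and $r=(\sigma^2-\sigma_1^2)^{1/2}$. Consider either of the two families
$$G_{j,l}=\big(\mathbf 1_{(j,l)}G(\sigma_1,\cdot)\big)*g_r\qquad\text{or}\qquad G_{j,l}=\sum_{j<\tau_i<l}g_\sigma'(\cdot-\tau_i).$$
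In both cases, almost surely, $G_{-j,l}\to G(\sigma,\cdot)$ pointwise as $j,l\to\infty$. Fatou's lemma and stationarity give
$$\rho(\sigma)\le\liminf_n\frac1n\sum_{j=0}^{n-1}\mathbb E\,\nu(G_{-j,n-j},(0,1))\le\liminf_n\frac1n\,\mathbb E\,\nu(G_{0,n},\mathbb R).$$
For the first family, (7) yields $\rho(\sigma)\le\rho(\sigma_1)$.

For the second, let $m$ be the number of points in $(0,n)$. Then $G_{0,n}$ is a pointwise limit of functions $f'*g_\sigma$, where $f$ is a sum of $m$ disjoint narrow triangular bumps of unit mass. So $\nu(G_{0,n},\mathbb R)\le2m$ by (7), and $\rho(\sigma)\le2\lambda$.

Finally, $|g_1'(x\pm1)|=O(x^{-2})$, and almost surely $\sum_{j\ne i}(\tau_i-\tau_j)^{-2}<\infty$ for every $i$. Therefore $\sigma^2G(\sigma,\tau_i\pm\sigma)\to g_1'(\pm1)$ as $\sigma\to0$. These two limits have opposite signs, so $\nu(G(\sigma,\cdot),(0,n))\ge2m-1$ for small $\sigma$. Fatou's lemma gives $\liminf_{\sigma\to0}\rho(\sigma)\ge2\lambda-1/n$ for every $n$. ∎

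## References

1. Armentano, D., Azaïs, J.-M. and León, J. R. On a general Kac–Rice formula for the measure of a level set. arXiv:2304.07424.
2. Azaïs, J.-M. and Wschebor, M. (2009). *Level Sets and Extrema of Random Processes and Fields*. Wiley.
3. Bally, V., Bavouzet, M.-P. and Messaoud, M. (2007). Integration by parts formula for locally smooth laws and applications to sensitivity computations. *Ann. Appl. Probab.* **17** 33–66.
4. Biermé, H. and Desolneux, A. (2012). Crossings of smooth shot noise processes. *Ann. Appl. Probab.* **22** 2240–2281.
5. Boos, D. D. (1985). A converse to Scheffé's theorem. *Ann. Statist.* **13** 423–427.
6. Bulinskaya, E. V. (1961). On the mean number of crossings of a level by a stationary Gaussian process. *Theory Probab. Appl.* **6** 435–438.
7. Carlen, E. A. and Pardoux, É. (1990). Differential calculus and integration by parts on Poisson space. In *Stochastics, Algebra and Analysis in Classical and Quantum Dynamics* 63–73. Kluwer.
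8. Karlin, S. (1968). *Total Positivity*, Vol. I. Stanford Univ. Press.
9. Nourdin, I. and Poly, G. (2015). An invariance principle under the total variation distance. *Stochastic Process. Appl.* **125** 2190–2205.
10. Rice, S. O. (1944, 1945). Mathematical analysis of random noise. *Bell System Tech. J.* **23** 282–332 and **24** 46–156.
11. Schoenberg, I. J. (1950). On Pólya frequency functions. II. Variation-diminishing integral operators of the convolution type. *Acta Sci. Math. (Szeged)* **12** 97–106.
12. Sweeting, T. J. (1986). On a converse to Scheffé's theorem. *Ann. Statist.* **14** 1252–1256.
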